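\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\dd}{{\rm d}}
\newcommand{\xb}{{\mathbf x}}
\newcommand{\kb}{{\mathbf k}}
\newcommand{\sn}{{\sf q}}
\newcommand{\ip}[2]{\left\langle #1\mid #2\right\rangle}

\begin{document}
\title{Universal tails of stress tensor probability distributions\\ in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A measurement of the locally averaged energy density can return arbitrarily large values, even in the vacuum. The probability $P(\lambda)$ of an outcome above $\lambda$ has so far been studied in two-dimensional conformal theories and for free fields. We show that slow decay of $P$ follows from general principles, in every dimension and whatever the interaction. First, any local observable that generates time translations in a smaller region obeys $\int_1^\infty\lambda^{-2}\log P(\lambda)\,\dd\lambda>-\infty$ in the vacuum, in states of finite energy and in thermal states. Its tail is therefore heavier than every Boltzmann factor, and the criterion is sharp. Second, we treat sampling functions with Fourier transforms decaying as $\exp(-|k|^\alpha)$. For almost all of them, the laws proposed by Fewster and Ford for free fields are lower bounds in interacting theories: $\exp(-\lambda^{\alpha+o(1)})$ for spacetime averages, and $\exp(-\lambda^{\alpha/(d-1)+o(1)})$ for worldline averages under a scaling condition. The exponents are exact when the canonical energy bounds hold. For free fields in four dimensions we also prove the worldline law with its predicted constant.
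\end{abstract}
\bigskip
\noindent{\small Keywords: stress tensor fluctuations, axiomatic quantum field theory, quasi-analyticity, moment problems, energy bounds.}

\section{Introduction}

A quantum theory predicts more about an observable $A$ than its mean value. In a state $\Psi$, the spectral measure of $A$ fixes the probability
\begin{equation}\label{tail}
P(\lambda)=\|1_{(\lambda,\infty)}(A)\Psi\|^2
\end{equation}
that a single measurement gives a result above $\lambda$. In quantum field theory (QFT) on $d$-dimensional Minkowski spacetime, a basic choice for $A$ is the energy density $\rho=\Theta_{00}$, averaged with a real sampling function over spacetime or along a worldline:
\begin{equation}\label{averages}
\rho(F)=\int\rho(x)F(x)\,\dd^dx,\qquad \rho(f)=\int\rho(t,{\bf 0})f(t)\,\dd t .
\end{equation}
These quantities fluctuate even in the vacuum. The decay of $P$ decides whether rare vacuum fluctuations can compete with thermal ones, and estimates for it have been applied to black hole nucleation \cite{FFR12} and barrier penetration \cite{HuangFord}.

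Two classes of models have been analysed. In two-dimensional conformal field theory (CFT), Fewster, Ford and Roman \cite{FFR10} found that Gaussian averages have a shifted Gamma distribution, whose tail is exponential. Fewster and Hollands \cite{FH19} reduced the case of a general sampling function to conformal welding (see also \cite{GK}), and found infinite families for which the answer is again a shifted Gamma distribution. Anthony and Fewster \cite{AF} added further families.

For free massless fields in four dimensions the picture is different. The moments of Lorentzian time averages point to a tail $\exp(-a\lambda^{1/3})$ \cite{FFR12}. A measurement of finite duration calls for a compactly supported time profile, for instance one with $\hat f(\omega)\approx\exp(-\beta|\omega|^\alpha)$, $0<\alpha<1$. For these, Fewster and Ford \cite{FF15,FF20} arrived at
\begin{equation}\label{FF}
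P(\lambda)\approx e^{-a\lambda^{\alpha/3}}\quad\text{(worldline)},\qquad
P(\lambda)\approx e^{-a'\lambda^{\alpha}}\quad\text{(spacetime)}
\end{equation}
by fitting a trial distribution to the dominant part of the high moments. Numerical diagonalization supports the first of these laws \cite{SFF}.

All this work depends on the Virasoro algebra or on Wick's theorem, and the authors of \cite{FH19} point out that their methods do not appear to extend beyond conformal theories in two dimensions. We know of no result on the tail for an interacting theory outside that class. It has thus been unclear whether heavy tails are a property of quantum fields or of quadratic operators on Fock space. We settle this by two independent arguments, neither of which requires the theory to be solvable. Their common input is that the energy density generates time translations locally.

\subsection{Part 1}

Suppose that the spatial profile of the sampling function is constant on a ball that is large compared with the duration of the measurement. The averaged energy density $A$ then acts as the Hamiltonian on observables near the centre of the ball. We prove that \emph{every} local observable with this property, in \emph{every} QFT, satisfies
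\begin{equation}\label{logint}
\int_1^\infty\frac{\log P(\lambda)}{\lambda^2}\,\dd\lambda>-\infty
\end{equation}
in the vacuum, in all states of exponentially bounded energy, and in thermal states (Theorem~\ref{thm:log} and sec.~\ref{sec:KMS}). This excludes exponential tails, and even $\exp(-\lambda/\log\lambda)$. In every two-dimensional CFT, \eqref{logint} is the only restriction on how light the tail can be, as far as concave decay rates are concerned (Theorem~\ref{thm:sharp}).

The reason for \eqref{logint} is that the evolution generated by $A$ agrees with the true one for a while, but cannot do so for ever, because observables eventually leave the region in which $A$ is localized. A light tail would make this evolution quasi-analytic, and the agreement could never end. The same argument shows that the Gamma distribution of \cite{FFR10} is unstable: cutting off the Gaussian, however smoothly and however far out, destroys all exponential moments.

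\subsection{Part 2}

We then drop the condition on the spatial profile and ask for the actual rate of decay. Let $\cG_\alpha$ be the space of compactly supported sampling functions whose Fourier transforms are $O(e^{-b|k|^\alpha})$ for some $b>0$, and let $P_F(\lambda)$ be the vacuum probability that $|\rho(F)|>\lambda$. For almost every member of $\cG_\alpha$, in the strong sense defined in sec.~\ref{sec:basics}, we obtain
\begin{equation}\label{laws}
P_F(\lambda)\ge\exp\bigl(-\lambda^{\alpha+o(1)}\bigr),\qquad
P_f(\lambda)\ge\exp\bigl(-\lambda^{\alpha/(d-1)+o(1)}\bigr)
\end{equation}
for spacetime and worldline averages respectively.

The first bound holds along a sequence $\lambda\to\infty$ in every Wightman theory with a stress tensor, and for all large $\lambda$ if the energy density obeys a polynomial energy bound of any order (Theorem~\ref{thm:st}). The second requires such an energy bound and a short-distance scaling condition, which we verify in any $d$-dimensional CFT where the three-point function of $\rho$ on the worldline is non-zero (Theorem~\ref{thm:wl}). Both become equalities when the energy bounds have the same order as for free fields. In that case the interaction does not change the exponents in \eqref{FF}. For the free scalar and electromagnetic fields we prove the worldline law for each of the sampling functions of \cite{FF15}, with the constant $a$ predicted there (Theorem~\ref{thm:free}).

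The high moments of an interacting theory cannot be computed, but they are polynomials in the sampling function. We bound one of their derivatives from below, in the direction of a rapidly oscillating perturbation, and classical inequalities for polynomials do the rest. The conclusions apply to every measure with the right moments, so no assumption about self-adjointness or the moment problem is needed.

\medskip\noindent
Sec.~\ref{sec:basics} fixes the framework. The two arguments are given in secs.~\ref{sec:one} and \ref{sec:two}, and an appendix verifies the energy bounds in examples.

\section{Notation and QFT basics}\label{sec:basics}

We write $x=(t,\xb)\in\RR^d$, $d\ge2$, and $\hat F(k)=\int e^{i(k^0t-\kb\cdot\xb)}F(x)\,\dd^dx$, with the corresponding convention for functions of $t$ or $\xb$ alone. The Schwartz space is denoted by $\cS$. The letter $C$ stands for positive constants that may change from line to line. They do not depend on the large parameters $n$, $\omega$, $\lambda$ or on summation indices.

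The Hilbert space $\cH$ carries a positive energy representation of the Poincar\'e group, with a unique vacuum $\Omega$ and Hamiltonian $H\neq0$. In a Wightman theory \cite{SW}, the smeared fields act on a common dense invariant domain $\cD$ generated from $\Omega$. We call $f\otimes g$ a \emph{plateau function} if $f$ and $g$ are real, smooth and compactly supported, and for some $r>0$
\begin{equation}
\operatorname{supp}f\subset(-r,r),\qquad \int f(t)\,\dd t=1,\qquad g(\xb)=1\quad\text{for }|\xb|\le3r .
\end{equation}
The theory \emph{has a stress tensor} if its fields include a hermitian symmetric tensor $\Theta_{\mu\nu}$ such that $\rho=\Theta_{00}$ satisfies the Ward identity
\begin{equation}\label{ward}
[\rho(f\otimes g),X]=[H,X]
\end{equation}
for every plateau function and every polynomial $X$ in fields smeared in the region $\cO_r=\{|t|<r,\ |\xb|<r\}$. Worldline averages exist for all $f\in\cS(\RR)$ by the spectrum condition \cite{Borchers}. When using them, we enlarge $\cD$ so that they leave it invariant.

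An \emph{energy bound of order $p$} is an estimate
\begin{equation}\label{ebound}
\|\rho(F)\Psi\|\le\sn(F)\,\|(1+H)^p\Psi\|,\qquad F\in\cS,\ \Psi\in\cD,
\end{equation}
where $\sn$ is a continuous seminorm on $\cS$. Such bounds are a customary regularity assumption \cite{FreHer}, and we say explicitly when one is used. They may refer to either kind of average in \eqref{averages}. We call $p=1$ the \emph{canonical} order for spacetime averages, and $p=d-1$ the canonical order for worldline averages. The appendix establishes both for all two-dimensional CFTs and for the free massless scalar field in four dimensions.

Fix $0<\alpha<1$. For functions on $\RR^D$ and $b>0$, put
\begin{equation}
\|F\|_b=\int e^{b|k|^\alpha}|\hat F(k)|\,\frac{\dd^Dk}{(2\pi)^D},\qquad\text{so that}\qquad\|FG\|_b\le\|F\|_b\|G\|_b .
\end{equation}
Then $\cG_\alpha(\RR^D)$ consists of the real compactly supported $F$ with $\|F\|_b<\infty$ for some $b$. This is the Gevrey class of order $1/\alpha$. It contains non-negative cutoff functions of any size, and is stable under tensor products and multiplication by polynomials.

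We say that a property holds for \emph{almost every} $F\in\cG_\alpha$ if there is a $G\in\cG_\alpha$ such that, for each $F\in\cG_\alpha$, the property holds for $F+\epsilon G$ for all real $\epsilon$ outside a set of Hausdorff dimension zero. This strengthens the notion of prevalence \cite{HSY}. Exceptions to \eqref{laws} must be allowed, if only because $\cG_\alpha$ contains the smoother classes $\cG_{\alpha'}$, $\alpha'>\alpha$.

\section{Part 1: Tails from quasi-analyticity}\label{sec:one}

\subsection{General construction}

In this part we work with the von Neumann algebras $\cA(\cO)$ of observables in double cones $\cO$. They are assumed to satisfy the usual axioms in the vacuum representation, including weak additivity \cite{Haag}. By the Reeh--Schlieder theorem \cite{RS,Haag}, any unit vector of exponentially bounded energy, i.e.\ in the domain of $e^{\beta H}$ for some $\beta>0$, is cyclic and separating for each $\cA(\cO)$. We put $\tau_s(B)=e^{isH}Be^{-isH}$.

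A self-adjoint operator $A$ will be called a \emph{local Hamiltonian} if there are double cones $\cO_0\subset\cO$ and a $\delta>0$ such that $e^{isA}\in\cA(\cO)$ for all $s$, and
\begin{equation}\label{locham}
e^{isA}Be^{-isA}=\tau_s(B),\qquad B\in\cA(\cO_0),\ |s|<\delta .
\end{equation}
This is the integrated Ward identity. Indeed, suppose that $\rho(f\otimes g)$ is essentially self-adjoint and that its closure $A$ is affiliated with a local algebra. Suppose also that \eqref{ward} holds as an identity of forms for bounded $X$ localized in $\cO_r$ with $\tau_s(X)$ norm differentiable. The identity extends to the domain of $A$, so $e^{-isA}\tau_s(X)e^{isA}$ is constant as long as $\tau_s(X)$ stays in $\cO_r$. Smoothing $B$ in time and taking weak limits gives \eqref{locham}.

In a two-dimensional CFT, $\rho(f\otimes g)$ is a local Hamiltonian for every plateau function, since its exponentials implement diffeomorphisms \cite{FH05} which for small $s$ are translations near the origin. Local Hamiltonians also exist in every theory with the split property \cite{BDL}. The definition says nothing about the action of $A$ away from $\cO_0$, so improvement terms and the details of the cutoff play no role.

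Our analytic tool is a theorem of Levinson and Beurling \cite[Ch.~VII]{Koosis}: \emph{if the Fourier transform of a finite complex measure $\mu$ on $\RR$ vanishes on an interval, and}
\begin{equation}
\int_1^\infty\omega^{-2}\log|\mu|\bigl([\omega,\infty)\bigr)\,\dd\omega=-\infty,
\end{equation}
\emph{then $\mu=0$.} Only one tail of $\mu$ enters, which is why we will obtain a statement about large \emph{positive} outcomes.

We first turn this into a continuation principle. Let $A$ be any self-adjoint operator, $B$ a bounded operator and $\Psi$ a unit vector, and define $P$ by \eqref{tail}. Let $\psi$ be a bounded continuous vector-valued function on a strip $0\le\operatorname{Im}s\le\beta$, holomorphic in the interior, and suppose that
\begin{equation}\label{agree}
e^{isA}Be^{-isA}\Psi=\psi(s)
\end{equation}
for $-\delta<s<\delta$. We claim that \emph{if \eqref{logint} fails, then \eqref{agree} holds for all real $s$.}

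To see this, take a vector $\Phi$ with spectral support in $[-L,L]$ for $A$. Take also a non-zero $\varphi\in\cS(\RR)$ with $\operatorname{supp}\hat\varphi\subset[-1,1]$, so that $\varphi$ is entire and $|\varphi(s)|\le C(1+|s|)^{-2}e^{|\operatorname{Im}s|}$. The continuous integrable function
\begin{equation}
u(s)=\varphi(s)\ip{\Phi}{e^{isA}Be^{-isA}\Psi-\psi(s)}
\end{equation}
vanishes on $(-\delta,\delta)$. To estimate $\hat u(\omega)$ for $\omega>0$, put $\lambda=\omega-L-2$ and split $\Psi=\Psi_\le+\Psi_>$ according to $A\le\lambda$ and $A>\lambda$. The term containing $\Psi_>$ contributes at most $CP(\lambda)^{1/2}$. The term containing $\psi$ contributes at most $Ce^{-\beta\omega}$, as one sees by moving the contour to $\operatorname{Im}s=\beta$. The remaining integrand extends holomorphically to the upper half plane, where
\begin{equation}
\Bigl|e^{i\omega s}\varphi(s)\ip{e^{-i\bar sA}\Phi}{Be^{-isA}\Psi_\le}\Bigr|
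\le\frac{Ce^{(-\omega+1+L+\lambda)\operatorname{Im}s}}{(1+|s|)^2}=\frac{Ce^{-\operatorname{Im}s}}{(1+|s|)^2},
\end{equation}
so its integral is zero. Consequently
\begin{equation}\label{uhat}
|\hat u(\omega)|\le Ce^{-v(\omega)},\qquad v(\omega)=\min\bigl\{-\tfrac12\log P(\omega-L-2),\ \beta\omega\bigr\}.
\end{equation}
The function $v$ is non-negative and non-decreasing. If $\int_1^\infty v(\omega)\omega^{-2}\dd\omega$ were finite, then $v(\omega)/\omega\le\int_\omega^\infty v(y)y^{-2}\dd y$ would tend to zero. The minimum in \eqref{uhat} would eventually equal its first entry, and \eqref{logint} would hold. So the integral is infinite.

Now let $\zeta$ be smooth and supported in $(-\delta/2,\delta/2)$. Then $\zeta*u$ vanishes near the origin, and the finite measure $\dd\mu=\hat\zeta\hat u\,\dd\omega$ obeys $|\mu|([\omega,\infty))\le Ce^{-v(\omega)}$. The Levinson--Beurling theorem gives $\zeta*u=0$. As $\zeta$ is arbitrary, $u=0$. The zeros of $\varphi$ are isolated and the admissible $\Phi$ are dense, so the claim follows.

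Let now $A$ be a local Hamiltonian, let $\Psi$ be in the domain of $e^{\beta H}$, and suppose that \eqref{logint} fails. For $B\in\cA(\cO_0)$, the function $\psi(s)=e^{isH}Be^{-isH}\Psi$ has the required properties because $H\ge0$. Hence $e^{isA}Be^{-isA}-\tau_s(B)$ annihilates $\Psi$ for each real $s$. This operator is local, so it vanishes, and
\begin{equation}\label{trapped}
\tau_s(B)\in\cA(\cO)\qquad\text{for all }s\in\RR,\ B\in\cA(\cO_0).
\end{equation}
This is impossible. For $B'$ in the commutant $\cA(\cO)'$, it implies
\begin{equation}
\ip{B'^*\Omega}{e^{isH}B\Omega}=\ip{B^*\Omega}{e^{-isH}B'\Omega},\qquad s\in\RR .
\end{equation}
The left side is bounded and holomorphic in the upper half plane, and the right side in the lower one, so both are constant by Liouville's theorem. Since $\cA(\cO)'\Omega$ and $\cA(\cO_0)\Omega$ are dense, $e^{isH}=1$, contrary to $H\ne0$. We have proved the following.

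\begin{thm}\label{thm:log}
Let $A$ be a local Hamiltonian in any QFT, and let $\Psi$ be the vacuum or any other unit vector of exponentially bounded energy. Then the probability $P(\lambda)$ of an outcome above $\lambda$ satisfies
\[
\int_1^\infty\frac{\log P(\lambda)}{\lambda^2}\,\dd\lambda>-\infty .
\]
In particular, $e^{b\lambda}P(\lambda)\to\infty$ as $\lambda\to\infty$ for every $b>0$.
\end{thm}

The last assertion follows from monotonicity of $P$, by the argument given after \eqref{uhat}.

\begin{remark}
Playing positivity of the energy against locality is familiar from \cite{RS} and from Hegerfeldt's theorem \cite{Heg}. The difference here is that the analyticity is applied to a second dynamics, generated by the observable being measured, and is supplied by the hypothetical light tail.
\end{remark}

\subsection{Generalizations}

\subsubsection{KMS states}\label{sec:KMS}

Consider a KMS state at inverse temperature $\beta$ whose GNS representation $(\pi,\Omega_\beta)$ is normal and faithful on the local algebras. The observable $A$ is represented by the generator of $\pi(e^{isA})$. By the KMS condition, $\psi(s)=\pi(\tau_s(B))\Omega_\beta$ has a bounded holomorphic extension to the strip of width $\beta/2$, and $\Omega_\beta$ is separating for the represented observables. If \eqref{logint} failed in this state, the continuation principle and faithfulness would give \eqref{trapped} again. Thus \eqref{logint} holds at every temperature.

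\subsubsection{Instability of the Gamma distribution}

Let $\Theta(u)$ be the stress tensor of a chiral CFT on a light ray, and let $\cA(I)$ be the algebra it generates in a bounded interval $I$. For real $f\in\cS(\RR)$, let $\phi^f_s$ be the flow of $f(u)\,\dd/\dd u$. Conjugation by $e^{is\Theta(f)}$ maps $\cA(I)$ onto $\cA(\phi^f_s(I))$, in a way that depends only on the restriction of $\phi^f_s$ to $I$ \cite{FH05,FH19}.

Let $g$ be a Gaussian. Then $\Theta(g)$ is bounded below \cite{FH05} and has a shifted Gamma distribution in the vacuum \cite{FFR10}. So $\psi(s)=e^{is\Theta(g)}Be^{-is\Theta(g)}\Omega$ is bounded and holomorphic in a strip above the real axis. Suppose that $f=g$ near the closure of an interval $I$, and that \eqref{logint} fails for $A=\Theta(f)$ in the vacuum. For $B\in\cA(I)$, equation \eqref{agree} holds for small $s$, hence for all $s$. By the Reeh--Schlieder theorem, $\cA(\phi^f_s(I))=\cA(\phi^g_s(I))$.

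Distinct open intervals have distinct algebras, because the algebras are non-abelian and those of disjoint intervals commute. The two flows therefore agree on an endpoint of $I$ for all $s$. As $g>0$, the orbit of this point is the whole line, and so $f=g$. In other words, \emph{every real Schwartz function that agrees with a Gaussian on some interval, but not everywhere, has a vacuum distribution obeying \eqref{logint}.}

\section{Part 2: Tails via moments}\label{sec:two}

\subsection{General theory}

We return to a Wightman theory with a stress tensor. In this subsection $F$ is a real Schwartz function on spacetime or on the worldline. Put
\begin{equation}
m_n(F)=\ip{\Omega}{\rho(F)^n\Omega},\qquad N_n(F)=m_{2n}(F)^{1/2n}=\|\rho(F)^n\Omega\|^{1/n}.
\end{equation}
Let $\nu_F$ be \emph{any} probability measure with moments $m_n(F)$, for example the vacuum distribution of a self-adjoint extension of $\rho(F)$, and let
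\begin{equation}
P_F(\lambda)=\nu_F\bigl(\{y:|y|>\lambda\}\bigr).
\end{equation}
When a quantum energy inequality (QEI) bounds the support of $\nu_F$ from below, this equals the upper tail for large $\lambda$. The numbers $N_n(F)$ are non-decreasing in $n$, and $N_n(\epsilon F)=|\epsilon|N_n(F)$. We prepare three tools.

\subsubsection{Upper bounds}

Assume an energy bound of order $p$. Choose a partition of unity $\sum_{j\ge0}\chi_j(\omega)=1$ by smooth even functions $\chi_j\ge0$, supported where $\bigl||\omega|-j\bigr|\le1$, with each derivative bounded uniformly in $j$. Define real functions $F_j$ by $\hat F_j(k)=\chi_j(k^0)\hat F(k)$. Then $F=\sum F_j$ in $\cS$, so
\begin{equation}\label{expand}
\rho(F)^n\Omega=\sum_{j_1,\dots,j_n}\rho(F_{j_n})\cdots\rho(F_{j_1})\Omega .
\end{equation}
The operator $\rho(F_j)$ raises the energy by at most $j+1$. Hence each term, and each intermediate vector in it, lies in the spectral subspace $1+H\le S$, where $S=\sum_i(j_i+2)$. For any subadditive $w\ge0$ we have $1\le e^{-w(S)}\prod_ie^{w(j_i+2)}$. Applying \eqref{ebound} $n$ times, we find for $l\ge0$
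\begin{equation}\label{master}
\|(1+H)^l\rho(F)^n\Omega\|\le C_F^n\,\sup_{S\ge1}S^{pn+l}e^{-w(S)},\qquad C_F=\sum_{j\ge0}\sn(F_j)e^{w(j+2)} .
\end{equation}
The seminorm $\sn(F)$ is controlled by finitely many derivatives of $\hat F$ with polynomial weights. So if $F\in\cG_\alpha$, then $C_F<\infty$ for $w(S)=bS^\alpha$ with $b$ small. Since $\sup_{S>0}S^qe^{-bS^\alpha}=(q/e\alpha b)^{q/\alpha}$, we obtain
\begin{equation}\label{upperN}
N_n(F)\le Cn^{p/\alpha},\qquad\|(1+H)^{pn}\rho(F)^n\Omega\|^{1/n}\le Cn^{2p/\alpha}.
\end{equation}
Chebyshev's inequality reads $P_F(eN_n(F))\le e^{-2n}$, and so
\begin{equation}\label{upperP}
P_F(\lambda)\le C\exp\bigl(-\lambda^{\alpha/p}/C\bigr)\qquad\text{for every }F\in\cG_\alpha .
\end{equation}

\subsubsection{From one sampling function to almost all}

No energy bound is used here. Let $\cX\subset\cG_\alpha$ be a real Banach space, continuously embedded in $\cS$, and let $M_n=\sup\{N_n(F):\|F\|_\cX\le1\}$. Suppose that for some $\gamma>0$
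\begin{equation}\label{supN}
M_n\ge C^{-1}n^{1/\gamma}\qquad\text{for all large }n .
\end{equation}
The function realizing this bound may depend on $n$. We claim that there is nevertheless a single $G\in\cX$ such that, for each real $F\in\cS$ and all $\epsilon$ outside a set of Hausdorff dimension zero,
\begin{equation}\label{lowerN}
\liminf_{n\to\infty}\frac{\log N_n(F+\epsilon G)}{\log n}\ge\frac1\gamma .
\end{equation}

We use Cartan's lemma \cite{Lubinsky}: if $Q$ is a monic polynomial of degree $m$ and $\eta,\theta>0$, then $\{z:|Q(z)|\le\eta^m\}$ can be covered by discs whose diameters satisfy $\sum_i\ell_i^\theta\le e(4\eta)^\theta$. Now $m_{2n}(F+\epsilon G)$ is a polynomial in $\epsilon$ in which $\epsilon^{2n}$ has coefficient $m_{2n}(G)$. So whenever $N_n(G)>0$, the set
\begin{equation}\label{small}
\{\epsilon\in\RR:N_n(F+\epsilon G)\le\eta N_n(G)\}
\end{equation}
has a cover of this kind. In particular, its Lebesgue measure is at most $4e\eta$.

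For large $k$ and $n=2^k$, pick $G_k$ in the unit ball of $\cX$ with $N_n(G_k)\ge C^{-1}n^{1/\gamma}$. Put $G=\sum_k\xi_kk^{-2}G_k$, with $\xi_k$ independent and uniformly distributed on $[-1,1]$. Fixing all coefficients but $\xi_k$, the bound on \eqref{small} shows that $N_n(G)\le k^{-4}N_n(G_k)$ has probability at most $2ek^{-2}$. By the Borel--Cantelli lemma we can fix $G$ so that
\begin{equation}
N_n(G)\ge C^{-1}k^{-4}n^{1/\gamma}\qquad\text{for all large }n=2^k .
\end{equation}
Given $F$, consider the sets \eqref{small} with $n=2^k$ and $\eta=e^{-\sqrt k}$. Since $\sum_ke^{-\theta\sqrt k}<\infty$ for every $\theta>0$, the numbers $\epsilon$ lying in infinitely many of them form a set of Hausdorff dimension zero. All other $\epsilon$ satisfy \eqref{lowerN} along $n=2^k$, and hence along all $n$ by monotonicity. This proves the claim.

\subsubsection{From moments to tails}

Suppose that $N_n(F)\ge n^{1/\gamma-o(1)}$. Then
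\begin{equation}\label{noexp}
\int e^{|y|^{\gamma'}}\,\dd\nu_F(y)=\infty\qquad\text{for every }\gamma'>\gamma,
\end{equation}
because a finite integral would force $N_n(F)=O(n^{1/\gamma'})$. Equivalently, the bound
\begin{equation}\label{lowerP}
P_F(\lambda)\ge\exp\bigl(-\lambda^{\gamma+o(1)}\bigr)
\end{equation}
holds along some sequence $\lambda\to\infty$.

If moreover $F\in\cG_\alpha$ and there is an energy bound of any order, then \eqref{lowerP} holds for all large $\lambda$. Indeed, the Paley--Zygmund inequality for $y^{2n}$ and \eqref{upperN} give, for large $n$,
\begin{equation}
P_F\bigl(\tfrac12N_n(F)\bigr)\ge\frac12\left(\frac{N_n(F)}{N_{2n}(F)}\right)^{4n}\ge e^{-Cn\log n}.
\end{equation}
For any $\gamma'>\gamma$, the choice $n=\lceil\lambda^{\gamma'}\rceil$ has $\frac12N_n(F)\ge\lambda$ once $\lambda$ is large, and the assertion follows.

It remains to prove \eqref{supN} with the right value of $\gamma$. For this we use Markov's inequality: a polynomial $Q$ of degree at most $n$ obeys $\sup_{[-1,1]}|Q'|\le n^2\sup_{[-1,1]}|Q|$. Taking inner products extends it to polynomials with values in $\cH$.

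\subsection{Spacetime averages}

Fix $f\in\cG_\alpha(\RR)$, supported in $(-r,r)$, with
\begin{equation}\label{fcond}
\int f(t)\,\dd t=1,\qquad|\hat f(\omega)|\ge e^{-C\omega^\alpha}\quad\text{for large }\omega .
\end{equation}
Non-negative functions of this kind are constructed in \cite{FF15} for every $\alpha$ and $r$. Choose $g_0,\chi\in\cG_\alpha(\RR^{d-1})$ as follows. The function $g_0$ is supported in $|\xb|\le4r$ and equals $1$ for $|\xb|\le3r$. The function $\chi$ is non-negative, has unit integral and is supported in $|\xb|<r$. Take $b$ such that both have finite norm. Let $\cX$ be the space of functions $f\otimes g$, with $g$ real, supported in $|\xb|\le4r$, and of finite norm $\|g\|_b$.

Put $A=\rho(f\otimes g_0)$ and $V=\rho(f\otimes h)$, where $h$ is real, supported in $|\xb|<r$, and has $\|h\|_b=1$. For real $\epsilon$, consider
\begin{equation}
X_n=\sum_{j=0}^n\binom nj(A+\epsilon V)^{n-j}(-A)^j .
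\end{equation}
These are the Taylor coefficients of the formal interaction picture evolution $e^{s(A+\epsilon V)}e^{-sA}$. They obey $X_0=1$ and $X_{n+1}=[A,X_n]+\epsilon VX_n$. By induction and \eqref{ward}, each $X_n$ is a polynomial in fields smeared in $\cO_r$, and $X_{n+1}=[H,X_n]+\epsilon VX_n$. As $H\Omega=0$, it follows that $X_n\Omega=(H+\epsilon V)^n\Omega$. We arrive at the identity
\begin{equation}\label{identity}
\ip{\Omega}{(H+\epsilon V)^n\Omega}=\sum_{j=0}^n\binom nj(-1)^j\ip{(A+\epsilon V)^{n-j}\Omega}{A^j\Omega}.
\end{equation}
For $|\epsilon|\le1$, the right side has modulus at most $\bigl((2\|g_0\|_b+1)M_n\bigr)^n$. On the left, the only word of second order in $\epsilon$ with a non-zero expectation value is $VH^{n-2}V$. Two applications of Markov's inequality give
\begin{equation}\label{twopoint}
\ip{V\Omega}{H^{n-2}V\Omega}\le n^4(CM_n)^n .
\end{equation}
Thus the high moments are bounded below in terms of the two-point function alone.

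The two-point function is described by a positive tempered measure $\sigma$ on the closed forward light cone:
\begin{equation}
\ip{\rho(F)\Omega}{H^l\rho(F)\Omega}=\int(k^0)^l|\hat F(k)|^2\,\dd\sigma(k).
\end{equation}
This measure is not concentrated at $k=0$. Otherwise $\rho(F)\Omega$ would be translation invariant, and by the Reeh--Schlieder theorem so would $\rho(F)$, for compactly supported $F$. Then $\rho(F)$ would commute with all local fields, and \eqref{ward} would give $H=0$. So, after reversing the $x^1$-axis if necessary, there is a compact subset $K$ of the cone with $\sigma(K)>0$ on which $k^0+k^1>0$.

Let $\Lambda_\omega$ be the boost that multiplies $k^0\pm k^1$ by $\omega^{\pm1}$, and let $\sigma_u$ be the measure belonging to $u^\mu u^\nu\Theta_{\mu\nu}$. The number $\sigma_u(K)$ is a quartic form in $u$. By covariance, $\sigma(\Lambda_\omega K)=\sigma_u(K)$ for $u=\Lambda_\omega^{-1}(1,{\bf 0})$. Hence $\sigma(\Lambda_\omega K)$ is a linear combination of $\omega^{-4},\dots,\omega^4$, which is non-negative for $\omega>0$ and positive at $\omega=1$. It is therefore at least $C^{-1}\omega^{-4}$ for large $\omega$.

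On $\Lambda_\omega K$ we have $\omega/C\le k^0\le C\omega$ and $|\kb|\le C\omega$. Covering the spatial momenta by $O(\omega^{d-1})$ balls of radius $1/r$, we find a point $\kb_*$ with $|\kb_*|\le C\omega$ and
\begin{equation}\label{mass}
\sigma\bigl(\{k\in\Lambda_\omega K:|\kb-\kb_*|\le1/r\}\bigr)\ge C^{-1}\omega^{-d-3}.
\end{equation}
The functions $h_1=\chi\cos(\kb_*\cdot\xb)$ and $h_2=\chi\sin(\kb_*\cdot\xb)$ have norms at most $Ce^{C\omega^\alpha}$. On the set in \eqref{mass},
\[
|\hat h_1(\kb)|+|\hat h_2(\kb)|\ge|\hat\chi(\kb-\kb_*)|\ge\cos1 .
\]
Let $h$ be whichever of them gives the larger integral, divided by its norm. With \eqref{fcond}, we get
\begin{equation}
\ip{V\Omega}{H^{n-2}V\Omega}\ge C^{-1}(\omega/C)^{n-2}\,\omega^{-d-3}e^{-C\omega^\alpha}.
\end{equation}
We insert this in \eqref{twopoint}, set $\omega=n^{1/\alpha}$ and take the $n$-th root. The result is \eqref{supN} with $\gamma=\alpha$. Combining it with \eqref{lowerN}, \eqref{noexp}, \eqref{lowerP} and \eqref{upperP} yields the second main result.

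\begin{thm}\label{thm:st}
Consider any Wightman theory with a stress tensor in dimension $d\ge2$, and let $0<\alpha<1$. For almost every $F\in\cG_\alpha(\RR^d)$, and every measure $\nu_F$ with the vacuum moments of $\rho(F)$, the following hold.
\begin{enumerate}
\item[(i)] $N_n(F)\ge n^{1/\alpha-o(1)}$, and $\int e^{|y|^{\gamma}}\dd\nu_F(y)=\infty$ for all $\gamma>\alpha$.
\item[(ii)] If there is an energy bound of some order, then $P_F(\lambda)\ge\exp(-\lambda^{\alpha+o(1)})$ as $\lambda\to\infty$.
\item[(iii)] If there is an energy bound of order $1$, then $P_F(\lambda)=\exp(-\lambda^{\alpha+o(1)})$.
\end{enumerate}
The same is true of $F=f\otimes g$, for each $f\in\cG_\alpha(\RR)$ obeying \eqref{fcond} and almost every $g\in\cG_\alpha(\RR^{d-1})$.
\end{thm}

The last sentence holds because the direction $G$ lies in $\cX$, and so has time profile $f$.

\begin{remark}
The support of $G$ can be placed in any open set, so an arbitrarily small local change of any sampling function produces these tails. By (i), the Hamburger condition $|m_n|\le CD^nn!$ fails for almost every sampling function in every theory with a stress tensor. The Stieltjes condition $|m_n|\le CD^n(2n)!$ fails likewise if $\alpha<1/2$.
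\end{remark}

\subsection{Worldline averages}

An excitation of size $1/\omega$ has energy density of order $\omega^d$, and stays on the worldline for a time of order $1/\omega$. It should therefore contribute $\omega^{d-1}$ to a worldline average. We make this precise as follows. Assume an energy bound of order $p$ for worldline averages. We say that $\rho$ has \emph{canonical scaling} if there are a function $f\in\cG_\alpha(\RR)$ equal to $1$ near $0$, and a real $h\in\cS(\RR)$ with $\hat h$ compactly supported, such that $h_\omega(t)=\omega^{1-d}h(\omega t)$ satisfies
\begin{align}
\|\rho(h_\omega)\Psi\|&\le C\|(1+H)^p\Psi\|\qquad(\Psi\in\cD),\label{S1}\\
\bigl|\ip{\Omega}{\rho(h_\omega)\rho(f)\rho(h_\omega)\Omega}\bigr|&\ge C^{-1}\omega^{d-1}\label{S2}
\end{align}
for large $\omega$. Exact scale invariance is not required.

Let us check these conditions in a $d$-dimensional CFT. The dilations $U_\omega$ fix $\Omega$ and obey $U_\omega\rho(x)U_\omega^{-1}=\omega^d\rho(\omega x)$ and $U_\omega HU_\omega^{-1}=\omega H$. Hence $\rho(h_\omega)=U_\omega^{-1}\rho(h)U_\omega$, and $\|\rho(h_\omega)\Psi\|\le\sn(h)\|(1+H/\omega)^p\Psi\|$, which gives \eqref{S1}. On the time axis, conformal symmetry fixes the three-point function of $\rho$ to be a multiple of $\prod_{i<j}(t_i-t_j-i0)^{-d}$. We write it as
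\begin{equation}\label{three}
c_3\int_{(0,\infty)^3}(k_1k_2k_3)^{d-1}e^{-ik_1(t_1-t_2)-ik_2(t_2-t_3)-ik_3(t_1-t_3)}\,\dd^3k .
\end{equation}
The expectation value in \eqref{S2} is $\omega^{d-1}$ times that of $\rho(h)\rho(f(\cdot/\omega))\rho(h)$. The Fourier transform of $f(\cdot/\omega)$ tends to $2\pi\delta$, so the latter expectation value converges to
\begin{equation}
2\pi c_3\int_0^\infty\!\!\int_0^\infty k_1^{2d-2}k_3^{d-1}|\hat h(k_1+k_3)|^2\,\dd k_1\dd k_3 .
\end{equation}
Thus \eqref{S2} holds for any $h\neq0$, provided that $c_3\ne0$.

Now assume canonical scaling. Take $b$ with $\|f\|_b<\infty$, and let $\cX$ be the space of real functions supported in $\operatorname{supp}f$ with finite norm $\|\cdot\|_b$. For large $n$, put
\begin{equation}
\omega=n^{1/\alpha},\qquad A=\rho(f),\qquad V=\rho(fh_\omega).
\end{equation}
Since $\hat h$ has compact support, $\|fh_\omega\|_b\le\|f\|_b\|h_\omega\|_b\le C^n$. Furthermore $(1-f)h_\omega\to0$ in $\cS$. So \eqref{S1} holds for $V$, in particular $\|V\Omega\|\le C$, and \eqref{S2} with the Cauchy--Schwarz inequality gives $\|AV\Omega\|\ge C^{-1}\omega^{d-1}$. We can therefore fix a constant $C_0$ such that
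\begin{equation}\label{R}
\|AV\Omega\|\ge R\,(1+\|V\Omega\|),\qquad R=\omega^{d-1}/C_0 .
\end{equation}
Our aim is to show $M_n\ge R/C$. If $N_n(f)>R/2$ there is nothing to prove, so suppose that $N_n(f)\le R/2$. For $1\le j\le n$, we use \eqref{S1}, H\"older's inequality for the spectral measure of $H$, and \eqref{upperN} to find
\begin{equation}\label{VAj}
\|VA^j\Omega\|\le C\|A^j\Omega\|^{1-1/j}\,\|(1+H)^{pj}A^j\Omega\|^{1/j}\le Cj^{2p/\alpha}(R/2)^{j-1}.
\end{equation}

Consider the derivative
\begin{equation}
\Xi=\frac{\dd}{\dd\epsilon}(A+\epsilon V)^n\Omega\Big|_{\epsilon=0}=\sum_{j=0}^{n-1}A^{n-1-j}VA^j\Omega .
\end{equation}
We must show that the term $j=0$ is not cancelled by the others. By Naimark's theorem, $A$ has a self-adjoint extension $\tilde A$, possibly on a larger Hilbert space. Let $\Pi$ be its spectral projection for $|\tilde A|\ge R$. Then $\|\Pi\tilde A^{-l}\|\le R^{-l}$ for integers $l\ge0$, and \eqref{R} gives $\|\Pi AV\Omega\|\ge\|AV\Omega\|-R\|V\Omega\|\ge R$. Using \eqref{VAj},
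\begin{equation}
\begin{split}
R^{2-n}\|\Xi\|\ge\|\Pi\tilde A^{2-n}\Xi\|&\ge\|\Pi AV\Omega\|-\sum_{j=1}^{n-1}R^{1-j}\|VA^j\Omega\|\\
&\ge R-C\sum_{j=1}^\infty j^{2p/\alpha}2^{1-j}.
\end{split}
\end{equation}
The last expression exceeds $1$ for large $n$, so $\|\Xi\|\ge R^{n-2}$. On the other hand, Markov's inequality on the interval $|\epsilon|\le1/\|fh_\omega\|_b$ gives
\begin{equation}
\|\Xi\|\le n^2\,\|fh_\omega\|_b\,\bigl((\|f\|_b+1)M_n\bigr)^n\le(CM_n)^n .
\end{equation}
As $R^{1/n}\to1$, we conclude that $M_n\ge R/C$. This is \eqref{supN} with $\gamma=\alpha/(d-1)$, and the general theory gives the third main result.

\begin{thm}\label{thm:wl}
Let $0<\alpha<1$. Suppose that worldline averages of $\rho$ obey an energy bound of some order $p$, and that $\rho$ has canonical scaling. In a CFT, the second condition follows from the first if $c_3\ne0$ in \eqref{three}. Then for almost every $f\in\cG_\alpha(\RR)$, and every measure with the vacuum moments of $\rho(f)$,
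\[
\exp\bigl(-\lambda^{\alpha/(d-1)+o(1)}\bigr)\le P_f(\lambda)\le C\exp\bigl(-\lambda^{\alpha/p}/C\bigr)
\]
as $\lambda\to\infty$. For the canonical order $p=d-1$, one has $P_f(\lambda)=\exp(-\lambda^{\alpha/(d-1)+o(1)})$.
\end{thm}

\begin{remark}
For $d=2$, $c_3$ is a positive multiple of the central charge. The minimally coupled massless scalar field in $d=4$ is also covered. It is dilation covariant, and Wick's theorem gives \eqref{three} with $c_3>0$.
\end{remark}

\subsection{Examples}

\subsubsection{The lightest possible tails}

We show that \eqref{logint} cannot be improved. Assume an energy bound of order $1$ for spacetime averages. Let $W\ge0$ be concave and non-decreasing on $[0,\infty)$, with
\begin{equation}\label{Wint}
\int_1^\infty W(\lambda)\lambda^{-2}\,\dd\lambda<\infty .
\end{equation}
We may replace $W(\lambda)$ by $\lambda W(1)$ on $[0,1]$. Then $w(S)=\int_0^SW(y)\,\dd y/y$ is concave with $w(0)=0$, hence subadditive, and it satisfies \eqref{Wint} by Fubini's theorem. For such $w$, Ingham's construction \cite{Ingham} provides a smooth non-negative function $f_0$ with unit integral, arbitrarily small support and $\hat f_0(\omega)=O(e^{-w(|\omega|)})$.

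Let $f$ be a high convolution power of $f_0$. Each derivative of $\hat f$ needed to control $\sn$ is then $\hat f_0$ times a Schwartz function. So $C_F<\infty$ in \eqref{master} for any plateau function $F=f\otimes g$. If $y\ge1$ and $n\le W(y)$, the function $S^ne^{-w(S)}$ is non-increasing for $S\ge y$, and \eqref{master} gives $N_n(F)\le C_Fy$. Chebyshev's inequality yields $P_F(eC_Fy)\le e^{2-2W(y)}$. Finally, $W(\lambda/L)\ge W(\lambda)/L$ for $L\ge1$ by concavity. Together with Theorem~\ref{thm:log}, this proves the following.

\begin{thm}\label{thm:sharp}
Let $W\ge0$ be concave and non-decreasing. If \eqref{Wint} holds and spacetime averages obey an energy bound of order $1$, there is a non-negative plateau function $F$ with $P_F(\lambda)\le Ce^{-W(\lambda)/C}$. In any two-dimensional CFT, a local Hamiltonian whose vacuum tail obeys such a bound exists if and only if \eqref{Wint} holds.
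\end{thm}

\subsubsection{Free fields in four dimensions}

For the massless scalar field, $\rho=\frac12\sum_\mu{:}(\partial_\mu\phi)^2{:}$. On the time axis the four derivatives are independent generalized free fields \cite{FFR12}, and
\begin{equation}\label{freerho}
\begin{split}
\rho(f)=\sum_{\mu=0}^3\frac{\kappa_\mu}{2\pi}\int_0^\infty\!\!\int_0^\infty(\omega\omega')^{3/2}\Bigl[&\hat f(\omega-\omega')\,a_\mu^*(\omega)a_\mu(\omega')\\
&+\tfrac12\bigl(\hat f(\omega+\omega')\,a_\mu^*(\omega)a_\mu^*(\omega')+{\rm h.c.}\bigr)\Bigr]\dd\omega\,\dd\omega',
\end{split}
\end{equation}
with $\kappa_0=1/(2\pi)$ and $\kappa_1=\kappa_2=\kappa_3=1/(6\pi)$. The electromagnetic energy density has the same form with six coefficients equal to $1/(3\pi)$, and ${:}\dot\phi^2{:}$ has a single coefficient $1/\pi$. Let $\kappa$ be the largest coefficient. The appendix shows that, as forms,
\begin{equation}\label{freebound}
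\pm\rho(f)\le\kappa\|f\|_\infty H^3+\sn_0(f)(1+H),\qquad\sn_0(f)=C\|(1+|\omega|)^3\hat f\|_{L^2}.
\end{equation}

Let $f\in\cS(\RR)$ be real, with $\hat f\ge0$ and $\log\hat f(\omega)\sim-\beta\omega^\alpha$ as $\omega\to\infty$, where $\beta>0$. We claim that
\begin{equation}\label{exactN}
N_n(f)\sim\kappa f(0)\left(\frac{3n}{e\alpha\beta}\right)^{3/\alpha}.
\end{equation}
For the upper bound we return to \eqref{expand}. Since $\hat f_j\ge0$, we have $\|f_j\|_\infty=f_j(0)$ and $\sum_jf_j(0)=f(0)$. All vectors in a given term have $1+H\le S$, and $S\ge2n$. So by \eqref{freebound}, the factor $\rho(f_j)$ multiplies the norm by at most $S^3(\kappa f_j(0)+\sn_0(f_j)/n^2)$. We use the subadditive weight $w(S)=\min\{\eta S,\beta'S^\alpha\}$, with $\eta>0$ and $0<\beta'<\beta$. For large $n$, the supremum of $S^{3n}e^{-w(S)}$ is $(3n/e\alpha\beta')^{3n/\alpha}$. Hence
\begin{equation}
\limsup_{n\to\infty}n^{-3/\alpha}N_n(f)\le\kappa\left(\frac3{e\alpha\beta'}\right)^{3/\alpha}\sum_jf_j(0)e^{w(j+2)} .
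\end{equation}
We let $\eta\to0$, using dominated convergence, and then $\beta'\to\beta$.

For the lower bound we follow \cite{FF15} and exploit positivity of all the kernels in \eqref{freerho}. Consider the two-particle wave function of $\rho(f)^n\Omega$, for a species with coefficient $\kappa$. Up to a constant, it is at least the result of applying the kernel $\frac\kappa{2\pi}(\omega\omega')^{3/2}\hat f(\omega-\omega')$ a total of $n-1$ times to the first argument of $(\omega\omega')^{3/2}\hat f(\omega+\omega')$. We evaluate this on $[E,E+1]\times[1,2]$, with $E=(3n/\alpha\beta)^{1/\alpha}$, and keep only frequency steps of size at most $L$. As $nL=o(E)$ for fixed $L$,
\begin{equation}
\|\rho(f)^n\Omega\|\ge C^{-1}\left((E-nL)^3\,\frac\kappa{2\pi}\int_{-L}^L\hat f(\omega)\,\dd\omega\right)^{n-1}e^{-(\beta+o(1))E^\alpha}.
\end{equation}
Taking $n$-th roots, and letting first $n$ and then $L$ tend to infinity, completes the proof of \eqref{exactN}.

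To pass to the tail, put $\gamma=\alpha/3$, $a=2\beta(\kappa f(0))^{-\gamma}$ and $\lambda_n=(2n/\gamma a)^{1/\gamma}$. Then \eqref{exactN} says that $m_{2n}=\lambda_n^{2n}e^{-2n/\gamma+o(n)}$, where $2n/\gamma=a\lambda_n^\gamma$. Since $\lambda_{n+1}/\lambda_n\to1$, Chebyshev's inequality gives $P_f(\lambda)\le e^{-(a-o(1))\lambda^\gamma}$. We insert this bound in
\begin{equation}
m_{2n}=2n\lambda_n^{2n}\int_0^\infty y^{2n-1}P_f(y\lambda_n)\,\dd y .
\end{equation}
The function $\log y-y^\gamma/\gamma$ has its unique maximum $-1/\gamma$ at $y=1$. So for fixed $0<\delta<1$, the region $|y-1|>\delta$ contributes an exponentially small fraction of $m_{2n}$. For large $n$, therefore,
\begin{equation}
\tfrac12m_{2n}\le\bigl((1+\delta)\lambda_n\bigr)^{2n}P_f\bigl((1-\delta)\lambda_n\bigr).
\end{equation}
Letting $\delta\to0$ gives the matching lower bound on $P_f$.

\begin{thm}\label{thm:free}
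Let $f$ be a real Schwartz function with $\hat f\ge0$ and $\log\hat f(\omega)\sim-\beta\omega^\alpha$, where $\beta>0$ and $0<\alpha<1$. In four dimensions, every measure with the vacuum moments of the worldline average satisfies
\[
\lim_{\lambda\to\infty}\lambda^{-\alpha/3}\log P_f(\lambda)=-2\beta\,\bigl(\kappa f(0)\bigr)^{-\alpha/3}.
\]
Here $\kappa=1/(2\pi)$ for the energy density of the massless scalar field, $\kappa=1/(3\pi)$ for that of the electromagnetic field, and $\kappa=1/\pi$ for ${:}\dot\phi^2{:}$.
\end{thm}

For ${:}\dot\phi^2{:}$ this is the constant predicted in \cite{FF15} and tested in \cite{SFF}.

\section{Conclusions}

The slow decay of the probability of large energy fluctuations, first seen for free fields, is a general feature of local QFT. Theorem~\ref{thm:log} and Theorem~\ref{thm:st}(i) use nothing beyond the standard axioms and the fact that energy generates time translations. The expectation that sufficiently large vacuum fluctuations outweigh any Boltzmann factor therefore survives the introduction of interactions. The results also put the known exact solutions in context. Even in two-dimensional CFT, sampling functions with exponential tails form a negligible subset of each $\cG_\alpha$. Shifted Gamma distributions are thus exceptional, although they occur in the solvable families of \cite{FFR10,FH19,AF}.

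Some questions remain open. Our upper bounds match the lower ones only under energy bounds of canonical order, which we have not derived for general interacting theories. Part 2 allows a small exceptional set, and outside the free case it does not decide whether a given sampling function belongs to it. Nor do we determine the constant in the exponent for interacting theories, or the value of $\lambda$ at which the asymptotic regime sets in. Both are likely to depend on the dynamics, and both matter for quantitative applications.

\appendix
\section{Verification of the energy bounds}

It suffices to prove form bounds $\pm\rho(F)\le\sn(F)(1+H)^p$ for real $F$. To see this, let $E_l$ be the spectral projection of $H$ for $[l,l+1)$. The block $E_{l'}\rho(F_j)E_l$ vanishes unless $|l-l'|\le j+2$, and then has norm at most $\sn(F_j)(j+4)^p(l+1)^p$. Summing over the $2j+5$ diagonals and over $j$ gives \eqref{ebound}, with the continuous seminorm $\sum_j(2j+5)(j+4)^p\sn(F_j)$.

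\emph{Two-dimensional CFTs.} Let $\Theta$ be a chiral component of the stress tensor, with central charge $c$. Let $H_R=\int\Theta(u)\,\dd u$, so that $0\le H_R\le H$. The QEI of \cite{FH05} states that
\begin{equation}
\Theta(G)\ge-\frac c{12\pi}\int\Bigl(\frac{\dd}{\dd u}\sqrt{G(u)}\Bigr)^2\dd u
\end{equation}
for non-negative $G\in\cS(\RR)$. Given a real $f\ne0$ in $\cS(\RR)$, take $G(u)=\zeta(u/L)^2(M\mp f(u))$. Here $M=2\|f\|_\infty+\|f'\|_{L^2}$, and $\zeta$ is a smooth cutoff equal to $1$ near $0$. As $L\to\infty$, the expectation value of $\Theta(\zeta(\cdot/L)^2)$ in any locally generated vector tends to that of $H_R$, by the Ward identity and because $\|\Theta(\zeta(\cdot/L)^2)\Omega\|=O(1/L)$. In the limit,
\begin{equation}
\pm\Theta(f)\le MH_R+\frac c{48\pi}\int\frac{f'(u)^2}{M\mp f(u)}\,\dd u\le M\Bigl(H+\frac c{24\pi}\Bigr),
\end{equation}
and this extends to $\cD$ by continuity. Each average in \eqref{averages} is a sum of two chiral averages, whose test functions depend continuously on the sampling function. So both obey energy bounds of order $1$.

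\emph{Free fields.} The averaged energy density is the sum of a term conserving particle number and of pair creation and annihilation terms. Let $\omega$ denote the one-particle energy. The standard estimate $\|a^*(g)\Psi\|\le\|(1+\omega^{-1})^{1/2}g\|\,\|(1+H)^{1/2}\Psi\|$ and the Cauchy--Schwarz inequality bound the expectation value of a pair term with kernel $K$ by
\begin{equation}\label{pair}
\bigl\|(1+\omega^{-1})^{1/2}\,\omega'^{-1/2}K\bigr\|_{L^2}\,\ip{\Psi}{(1+H)\Psi}.
\end{equation}

For a spacetime average in the scalar theory, $|K|\le C(\omega\omega')^{1/2}|\hat F(k+k')|$, so the norm in \eqref{pair} is bounded by a continuous seminorm of $F$. The number-conserving part of $\rho(t,\xb)$ is a non-negative form whose integral over $\xb$ is $H$. Its average with $F$ therefore lies between $\pm H\int\sup_\xb|F(t,\xb)|\,\dd t$. This gives an energy bound of order $1$.

For the worldline average \eqref{freerho}, the norm in \eqref{pair} is bounded by $C\|(1+|\omega|)^3\hat f\|_{L^2}$. Convolution with $\hat f/2\pi$ has operator norm $\|f\|_\infty$. Hence the number-conserving part lies between $\pm\kappa\|f\|_\infty$ times the second quantization of $\omega^3$, and the latter is at most $H^3$. This proves \eqref{freebound}, and with it an energy bound of order $3$.

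\end{document}
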